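\documentclass{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\dom}[1]{\mathcal D(#1)}

\title[Diffusion limit with an asymmetric interface]
{A short proof of the diffusion approximation for a kinetic model with asymmetric interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a particle that moves on the line with unit speed, reverses its direction at Poisson times, and is randomly transmitted, reflected or killed at the origin. Bobrowski and Komorowski proved that, under diffusive scaling, its density converges in $L^1$ to that of a skew Brownian motion if there is no killing, and of a minimal Brownian motion if killing is effective. We obtain both theorems from one application of Duhamel's formula. The proof rests on the observation that a solution of the limit equation, corrected by a constant matrix times its own derivative, yields a function satisfying the kinetic transmission condition exactly. The argument covers all values of the parameters and gives convergence uniformly on unbounded time intervals.
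\end{abstract}

\maketitle

\section{Introduction}

This note concerns a random motion in $S\coloneqq\RR\times\{-1,1\}$. A particle in the state $(x,i)$ has position $x$ and velocity $i$, and the velocity changes sign at the jumps of a Poisson process. An interface is placed at $x=0$. A particle that reaches it from the left is transmitted, reflected or killed with probabilities $p$, $p'$ and $p_0=1-p-p'$, respectively. For a particle that comes from the right these probabilities are $q$, $q'$ and $q_0=1-q-q'$.

Bobrowski and Komorowski \cite{BK} found the diffusion limit of the particle's density in two cases. If
\begin{equation}\label{cons}
p_0=q_0=0\qquad\text{and}\qquad p+q>0,
\end{equation}
the limit is governed by the operator $\frac12\Delta_{p,q}\phi=\frac12\phi''$ in $L^1(\RR)$ with the transmission conditions
\begin{equation}\label{skew}
p\phi(0-)=q\phi(0+),\qquad \phi'(0-)=\phi'(0+),
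\end{equation}
which describes a skew Brownian motion \cite{Lejay}. This is their main result, \cite[Theorem 3.1]{BK}. If instead
\begin{equation}\label{gamma}
\gamma\coloneqq pq_0+qp_0+p_0q_0\neq0,
\end{equation}
the limit is the minimal Brownian motion, governed by $\frac12\Delta_0\phi=\frac12\phi''$ with $\phi(0-)=\phi(0+)=0$; see \cite[Theorem 5.1]{BK}.

The proof in \cite{BK} relies on Kurtz's singular perturbation theorem \cite{Kurtz}. The usual test functions violate the kinetic transmission condition, and are repaired by Greiner's method \cite{Greiner}. This requires finding the eigenfunctions of the maximal kinetic operator and inverting the boundary operator on their span. Under \eqref{cons} the resulting linear system degenerates in the limit, so that its determinants have to be expanded; under \eqref{gamma} the computation is done anew. Bobrowski and Ratajczyk \cite{BRkin} later extended the first theorem to a model on a star-like graph, also by the theory of convergence of semigroups. For the related invariance principles for random walks with a membrane, see the survey \cite{Pil}.

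Our proof uses no convergence theorem for semigroups and no eigenfunctions, and does not distinguish cases. After describing the kinetic semigroup in Section \ref{sec:semi}, we state a single limit theorem, Theorem \ref{thm}, in Section \ref{sec:thm}. It is proved in Section \ref{sec:proof} by writing down an approximate solution. The key is Lemma \ref{key}: if $f$ solves the limit equation, then for a suitable constant matrix $N$ the function $f+\eps Nf'$ still solves the heat equation, and satisfies exactly the boundary condition that the kinetic model requires. In Section \ref{sec:cases} we read off the two theorems of \cite{BK}, and also the limits for the parameters not covered there.

The framework is classical. Comparing a kinetic solution with a truncated expansion plus an initial layer, and correcting the boundary condition by an \emph{extrapolation length}, are standard in transport theory \cite{BSS,BLP}; see \cite{BM} for telegraph systems. The first-order velocity term of our expansion is that of \cite[Chapter 12]{EK}, and is used in \cite{BK} as well. We construct the limit semigroup by Lord Kelvin's method of images, as is done in \cite[Section 6]{BK} and \cite{BRcomp,BRsnap}; in \cite{BRsnap} this method is also combined with ergodic properties of matrices. Our contribution is the exact corrector of Lemma \ref{key} and the short proof to which it leads.

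Throughout, $\RR_+\coloneqq(0,\infty)$. We write $|\cdot|$ for the $\ell^1$ norm in $\RR^2$ and the induced matrix norm, and $\|\cdot\|$ for $L^1$ norms. On functions, a prime is the derivative in $x$ and a dot is the derivative in $t$.

\section{The semigroup of the kinetic model}\label{sec:semi}

\subsection{Folding the line}
As in \cite{BK}, the motion without reversals in the bulk is generated in $L^1(S)$ by $A\varphi(x,i)=-i\varphi'(x,i)$. The domain $\dom A$ consists of those $\varphi$ that are of class $W^{1,1}$ on each of the four half-lines and satisfy
\begin{equation}\label{trans}
\begin{aligned}
\varphi(0-,-1)&=p'\varphi(0-,1)+q\,\varphi(0+,-1),\\
\varphi(0+,1)&=p\,\varphi(0-,1)+q'\varphi(0+,-1).
\end{aligned}
\end{equation}
Reversals are described by $B\varphi(x,i)=\varphi(x,-i)$, and the diffusively scaled model by
\[
G_\eps\coloneqq\eps^{-1}A+\eps^{-2}(B-I),\qquad \dom{G_\eps}=\dom A,\quad \eps>0 .
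\]

Let $X\coloneqq L^1(\RR_+;\RR^2)$. We identify $\phi\in L^1(\RR)$ with the member
\begin{equation}\label{fold}
f(x)=\binom{\phi(-x)}{\phi(x)},\qquad x>0,
\end{equation}
of $X$, and $\varphi\in L^1(S)$ with the pair $(a,b)\in X\times X$ of densities of outgoing and incoming particles:
\[
a(x)=\binom{\varphi(-x,-1)}{\varphi(x,1)},\qquad
b(x)=\binom{\varphi(-x,1)}{\varphi(x,-1)},\qquad x>0 .
\]
Then $\|\varphi\|=\|a\|+\|b\|$, $A(a,b)=(-a',b')$ and $B(a,b)=(b,a)$, while \eqref{trans} becomes
\[
a(0)=Mb(0),\qquad\text{where}\quad M\coloneqq\begin{pmatrix}p'&q\\ p&q'\end{pmatrix}.
\]
Until Section \ref{sec:cases}, the only property of $M$ that we use is $|M|\le1$.

\subsection{Generation}
The following fact is known from \cite[Section 2]{BK}. We prove it to keep the note self-contained.

\begin{proposition}\label{gen}
Each $G_\eps$ generates a strongly continuous semigroup of contractions in $L^1(S)$.
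\end{proposition}

\begin{proof}
For $\lam>0$ and $c,d\in X$, the equation $(\lam-A)(a,b)=(c,d)$ has exactly one solution in $\dom A$, namely
\[
b(x)=\int_x^\infty\e^{\lam(x-y)}d(y)\ud y,\qquad
a(x)=\e^{-\lam x}Mb(0)+\int_0^x\e^{-\lam(x-y)}c(y)\ud y .
\]
By Fubini's theorem and $|M|\le 1$,
\[
\lam\|b\|\le\int_0^\infty(1-\e^{-\lam y})|d(y)|\ud y,\qquad
\lam\|a\|\le\int_0^\infty\e^{-\lam y}|d(y)|\ud y+\|c\| .
\]
Adding these gives $\|\lam(\lam-A)^{-1}\|\le1$. As $\dom A$ is dense, $A$ generates a contraction semigroup by the Hille--Yosida theorem. Since $\|B\|=1$, the bounded perturbation theorem \cite[Theorem III.1.3]{EN} shows that $\eps^{-1}A+\eps^{-2}B$ generates a semigroup with norm at most $\e^{t/\eps^2}$. Multiplying it by $\e^{-t/\eps^2}$ completes the proof.
\end{proof}

\subsection{Density and flux}
Define isometries $J,K\colon X\to L^1(S)$ by
\[
Jf\coloneqq\tfrac12(f,f),\qquad Kh\coloneqq\tfrac12(-h,h).
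\]
Every $\varphi=(a,b)$ can be written uniquely as $Jf+Kh$, with the total density $f=a+b$ and the inward flux $h=b-a$. The operator $P\coloneqq\frac12(I+B)$ maps $Jf+Kh$ to $Jf$. It is a projection onto the space $L_0\coloneqq JX$ of functions that do not depend on the velocity. These $J$, $P$ and $L_0$ are the same as in \cite{BK}.

In the new variables, $Jf+Kh\in\dom A$ if and only if $f,h\in W^{1,1}(\RR_+;\RR^2)$ and
\begin{equation}\label{bc}
(I-M)f(0)=(I+M)h(0),
\end{equation}
and in that case
\begin{equation}\label{G}
G_\eps(Jf+Kh)=\eps^{-1}(Jh'+Kf')-2\eps^{-2}Kh .
\end{equation}

\section{A limit theorem: an arbitrary interface}\label{sec:thm}

Let $V_0$ be the kernel and $V_1$ the range of $I-M$. If $v=(I-M)u$ belongs to $V_0$, then $nv=\sum_{k=0}^{n-1}M^kv=u-M^nu$ is bounded in $n$, and so $v=0$. Counting dimensions, we get
\[
\RR^2=V_0\oplus V_1 .
\]
We define the operator $\Delta_Mf\coloneqq f''$ in $X$ on the domain
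\begin{equation}\label{DM}
\dom{\Delta_M}\coloneqq\{f\in W^{2,1}(\RR_+;\RR^2):\ f(0)\in V_0,\ f'(0)\in V_1\}.
\end{equation}
Thus the $V_0$-component of $f$ obeys the Neumann condition and the $V_1$-component obeys the Dirichlet condition. Accordingly, let $R$ be the matrix equal to $I$ on $V_0$ and to $-I$ on $V_1$, and extend $f\in X$ to a function $\tilde f$ on $\RR$ by $\tilde f(-x)\coloneqq Rf(x)$, $x>0$. Let $\Gamma_t$ be the centered Gaussian density with variance $t$.

\begin{proposition}\label{images}
The operator $\frac12\Delta_M$ generates a bounded, strongly continuous semigroup in $X$, given by
\begin{equation}\label{kelvin}
\e^{\frac t2\Delta_M}f=(\Gamma_t*\tilde f)|_{\RR_+},\qquad t>0 .
\end{equation}
\end{proposition}

\begin{proof}
Convolutions with $\Gamma_t$ form a contraction semigroup in $L^1(\RR;\RR^2)$, with generator $F\mapsto\frac12F''$ on $W^{2,1}(\RR;\RR^2)$. They preserve the closed subspace of those $F$ for which $F(-x)=RF(x)$ a.e. Since $R^2=I$, the map $f\mapsto\tilde f$ is an isomorphism of $X$ onto this subspace. Hence \eqref{kelvin} is a bounded, strongly continuous semigroup, and its generator is $f\mapsto\frac12f''$ on $\{f:\tilde f\in W^{2,1}(\RR;\RR^2)\}$. A function $f$ lies in this set exactly when $f\in W^{2,1}(\RR_+;\RR^2)$, $f(0)=Rf(0)$ and $f'(0)=-Rf'(0)$. This is \eqref{DM}.
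\end{proof}

Let $\widetilde\Delta_M\coloneqq J\Delta_MJ^{-1}$ be the copy of $\Delta_M$ in $L_0$.

\begin{thm}\label{thm}
For all values of the interface probabilities and every $\varphi\in L^1(S)$,
\begin{equation}\label{main}
\lim_{\eps\to0+}\ \sup_{t\ge0}\,
\bigl\|\e^{tG_\eps}\varphi-\e^{\frac t2\widetilde\Delta_M}P\varphi-\e^{-2t/\eps^2}(I-P)\varphi\bigr\|=0 .
\end{equation}
If $\varphi$ is smooth and has compact support disjoint from the interface, the supremum is $O(\eps)$.
\end{thm}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

The subspace $V_1$ is invariant under $M$, and $I-M$ is invertible on it. We may therefore define a matrix $N$ by
\[
N\coloneqq0\quad\text{on }V_0,\qquad N\coloneqq\tfrac12(I-M)^{-1}(I+M)\quad\text{on }V_1 .
\]

\begin{lemma}\label{key}
For $f\in C_c^\infty(\RR_+;\RR^2)$ and $0<\eps\le1$, let
\[
f_t\coloneqq\e^{\frac t2\Delta_M}f,\qquad g_t\coloneqq f_t+\eps Nf_t',\qquad t\ge0 .
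\]
Then $t\mapsto g_t$ is continuously differentiable in $W^{2,1}(\RR_+;\RR^2)$, $\dot g_t=\frac12g_t''$, and
\begin{equation}\label{robin}
(I-M)g_t(0)=\tfrac\eps2(I+M)g_t'(0).
\end{equation}
Moreover, with a constant $C$ independent of $t$ and $\eps$,
\begin{equation}\label{bounds}
\|g_t-f_t\|\le C\eps,\qquad\|g_t'\|\le C,\qquad\|g_t'''\|\le C(1+t)^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\tilde f\in C_c^\infty(\RR;\RR^2)$. So $F_t\coloneqq\Gamma_t*\tilde f$, with $F_0\coloneqq\tilde f$, solves the heat equation and depends smoothly on $t\ge0$ in every $W^{k,1}$. The same is then true of $f_t$ and $g_t$. Putting $k$ derivatives on $\tilde f$ for $t\le1$, and on $\Gamma_t$ for $t>1$, we obtain $\|f_t^{(k)}\|\le C_k(1+t)^{-k/2}$. This gives \eqref{bounds}.

Differentiating $F_t(-x)=RF_t(x)$ at $x=0$ shows that $f_t(0)$ and $f_t''(0)$ lie in $V_0$, and that $f_t'(0)$ lies in $V_1$. Therefore
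\[
g_t'(0)=f_t'(0)+\eps Nf_t''(0)=f_t'(0)
\]
and
\[
(I-M)g_t(0)=\eps(I-M)Nf_t'(0)=\tfrac\eps2(I+M)f_t'(0),
\]
which proves \eqref{robin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Propositions \ref{gen} and \ref{images}, the operators applied to $\varphi$ in \eqref{main} are bounded uniformly in $t$ and $\eps$. By density, it thus suffices to prove the $O(\eps)$ estimate for $\varphi=Jf+Kh$ with $f,h\in C_c^\infty(\RR_+;\RR^2)$. Take $0<\eps\le1$ and $f_t$, $g_t$ from Lemma \ref{key}, and set
\[
u(t)\coloneqq Jf_t+\e^{-2t/\eps^2}Kh,\qquad
w(t)\coloneqq Jg_t+K\bigl(\tfrac\eps2g_t'+\e^{-2t/\eps^2}h\bigr).
\]
We have to estimate $\e^{tG_\eps}u(0)-u(t)$. By \eqref{bounds},
\begin{equation}\label{uw}
\|w(t)-u(t)\|\le\tfrac32C\eps,\qquad t\ge0 .
\end{equation}

Since $h(0)=0$, condition \eqref{bc} for $w(t)$ is precisely \eqref{robin}. Hence $w(t)\in\dom A$. By \eqref{G} and $\dot g_t=\frac12g_t''$,
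\begin{align*}
G_\eps w(t)&=\tfrac12Jg_t''-2\eps^{-2}\e^{-2t/\eps^2}Kh+\eps^{-1}\e^{-2t/\eps^2}Jh',\\
\dot w(t)&=\tfrac12Jg_t''-2\eps^{-2}\e^{-2t/\eps^2}Kh+\tfrac\eps4Kg_t''' ,
\end{align*}
and both expressions are continuous in $t$. Integrating the derivative of $s\mapsto\e^{(t-s)G_\eps}w(s)$ over $[0,t]$, and using contractivity and \eqref{bounds}, we get
\begin{align*}
\|\e^{tG_\eps}w(0)-w(t)\|&\le\int_0^t\|G_\eps w(s)-\dot w(s)\|\ud s\\
&\le\int_0^\infty\Bigl(\eps^{-1}\e^{-2s/\eps^2}\|h'\|+\tfrac\eps4\|g_s'''\|\Bigr)\ud s
\le\tfrac\eps2\bigl(\|h'\|+C\bigr).
\end{align*}
Together with \eqref{uw}, used at times $0$ and $t$, this yields
\[
\|\e^{tG_\eps}u(0)-u(t)\|\le\bigl(\|h'\|+4C\bigr)\eps,\qquad t\ge0 . \qedhere
\]
\end{proof}

\section{The limit process: with and without loss of mass}\label{sec:cases}

It remains to express \eqref{DM} in the original variables. The next statement contains Theorems 3.1 and 5.1 of \cite{BK}, where the uniformity is asserted on compact sets of times.

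\begin{corollary}\label{cor}
Let $\Delta\coloneqq\Delta_{p,q}$ if \eqref{cons} holds, and $\Delta\coloneqq\Delta_0$ if \eqref{gamma} holds. Put $\widetilde\Delta\coloneqq J\Delta J^{-1}$. Then, for every $\varphi\in L^1(S)$,
\[
\lim_{\eps\to0+}\e^{tG_\eps}\varphi=\e^{\frac t2\widetilde\Delta}P\varphi\qquad\text{in }L^1(S),
\]
uniformly in $t\in[\delta,\infty)$ for each $\delta>0$. If $\varphi\in L_0$, the convergence is uniform in $t\in[0,\infty)$.
\end{corollary}

\begin{proof}
The last term in \eqref{main} tends to $0$ uniformly on $[\delta,\infty)$, and vanishes if $\varphi\in L_0$. So we need only check that $\Delta_M=\Delta$. Both operators act as the second derivative on functions of class $W^{2,1}$ on each half-line, and by \eqref{fold},
\[
f(0)=\binom{\phi(0-)}{\phi(0+)},\qquad f'(0)=\binom{-\phi'(0-)}{\phi'(0+)},\qquad
I-M=\begin{pmatrix}p+p_0&-q\\-p&q+q_0\end{pmatrix}.
\]
Under \eqref{cons}, $V_0=\{v:pv_1=qv_2\}$ and $V_1=\{v:v_1+v_2=0\}$, so the conditions in \eqref{DM} are \eqref{skew}. Under \eqref{gamma}, $\det(I-M)=\gamma\ne0$. Then $V_0=\{0\}$ and $V_1=\RR^2$, and the conditions reduce to $\phi(0-)=\phi(0+)=0$.
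\end{proof}

\begin{remark}
Three cases satisfy neither \eqref{cons} nor \eqref{gamma}, and Theorem \ref{thm} covers them too. If $p'=q'=1$, then $M=I$, and the limit is reflected on each side: $\phi'(0-)=\phi'(0+)=0$. If $p'=1$ and $q_0>0$, then \eqref{DM} reads
\[
\phi(0+)=0,\qquad \phi'(0-)=\frac{q}{q+q_0}\,\phi'(0+).
\]
Here the fraction $q/(q+q_0)$ of the mass that leaves the right half-line passes to the left one and stays there, and the rest is killed. The case $q'=1$, $p_0>0$ is symmetric.
\end{remark}

\begin{remark}
Sections \ref{sec:thm} and \ref{sec:proof} and Proposition \ref{gen} hold verbatim for any $k\times k$ matrix $M$ with $|M|\le1$, that is, for the two-velocity motion on a star with $k$ edges. If $M$ is irreducible and column-stochastic with invariant vector $\alpha$, then $V_0=\RR\alpha$ and $V_1=\{v:\sum_jv_j=0\}$. These give the transmission conditions for the density of Walsh's spider process, which is obtained in \cite{BRkin} from a different kinetic model.
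\end{remark}

\end{document}
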